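\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ux}{\hat{\bm x}}
\newcommand{\uy}{\hat{\bm y}}
\newcommand{\uz}{\hat{\bm z}}
\newcommand{\bth}{\bm\theta}
\newcommand{\cJ}{\mathcal J}
\begin{document}

\title{Model-independent forward limit of the beam normal spin asymmetry\\ for the $ep\to e\Delta(1232)$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed formula for the beam normal spin asymmetry in inelastic electron-proton scattering at forward angles. Its only hadronic input is the charge of the target. Form factors and all additional intermediate states are suppressed by two powers of the scattering angle, up to logarithms. The asymmetry grows as $(m_e/Q)\ln(Q^2/m_e^2)$ towards small $Q$ and reaches a maximum of order $\alpha$. We extend the formula to all orders in the Coulomb interaction. At arbitrary angles we obtain the coefficient of $\ln m_e$ for any intermediate state, and evaluate it analytically for the nucleon and the $\Delta(1232)$. To this accuracy the $\Delta$ form factors enter at a single photon virtuality. For $\Delta$ production in Qweak kinematics the forward formula gives 34 ppm without hadronic parameters, compared with the measured $43\pm16$ ppm.
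\end{abstract}
\maketitle

\section{Introduction}

The electromagnetic form factors (FFs) of the $\Delta(1232)$ are hard to measure because the resonance decays so quickly. One proposal is to use the beam normal spin asymmetry $B_n$ in $ep\to e\Delta$~\cite{Dalton,CPPV}. This observable measures the absorptive part of the two-photon exchange (TPE) amplitude, which contains the on-shell $\gamma^*\Delta\Delta$ vertex. The Qweak Collaboration has reported a preliminary value~\cite{Qweak}, and the A4 experiment has recorded data at lower energies.

The theory of $B_n$ is most developed for elastic scattering. There the forward asymmetry follows from the optical theorem~\cite{AM}, and the logarithms of the electron mass are known at any angle~\cite{BK,Gor}. More recent work has addressed resonance contributions~\cite{ABM} and nuclear targets~\cite{KGRS,TA}. For inelastic scattering, the target spin asymmetry has been treated in the $1/N_c$ expansion~\cite{GWW}, and nuclear excitation with distorted partial waves~\cite{JA}.

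For $B_n$ in $\Delta$ production, the most complete calculation known to us remains that of Carlson, Pasquini, Pauk, and Vanderhaeghen~\cite{CPPV}. They integrated numerically over four narrow intermediate states, with input from experiment, lattice QCD, and the quark model. They found a forward enhancement, traced it to the small one-photon exchange (OPE) cross section, and noted that the $\Delta$ couples mainly through its charge in this region. It had also been observed numerically that the $N$ and $\Delta$ contributions become equal there~\cite{Dalton}. The form of the forward limit was not determined, and the unknown $\gamma^*X\Delta$ vertices of other states $X$ remained a source of model dependence.

In this work we obtain the forward limit exactly and show that these vertices do not affect it. For a target of charge $Z$ and a fractional energy loss $y$ of the electron, the result at angles $m_e/E_e\ll\theta\ll1$ is
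\begin{equation}
B_n\simeq 2Z\alpha\,\frac{y^2\sqrt{1-y}}{1+(1-y)^2}\,\frac{m_e}{Q}\,
\ln\frac{(1-y)Q^2}{y^2m_e^2}.
\label{eq:intro}
\end{equation}
It makes no reference to the nature of the final hadronic state. The asymmetry arises because partial waves of different orbital angular momentum acquire different Coulomb phases. Brodsky, Hwang, and Schmidt~\cite{BHS} used this mechanism, and the same type of transverse integral, for the Sivers asymmetry. Here the polarized electron takes the role of their proton, and the quasi-real photon that of their struck quark.

The paper is organized as follows. Section II defines the observable, and Section III gives the OPE amplitude at small angles. In Section IV we derive the forward limit and its extension to all orders in $Z\alpha$. In Section V we calculate the electron mass logarithm at arbitrary angles. Section VI compares with Ref.~\cite{CPPV} and with experiment, and Section VII concludes. The corrections to the forward limit are bounded in an Appendix.

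\section{Beam normal spin asymmetry}

We consider $e^-N\to e^-f$, where only the electron is detected and the hadronic state $f$ has mass $W>M_N$. In the c.m. frame the incoming and outgoing electrons have momenta $k\bm n$ and $k'\bm n'$, with $\bm n=\uz$ and $\bm n'=(\sin\theta,0,\cos\theta)$. The normal to the scattering plane is then $\uy$. We define
\begin{align}
z&=1-y=\frac{s-W^2}{s-M_N^2}\simeq\frac{k'}{k},&
Q_0&=\frac{m_ey}{\sqrt z},\nonumber\\
\theta_0&=m_e\Big(\frac1{k'}-\frac1k\Big),&
\xi&=\frac{\theta}{\theta_0}.
\end{align}
At small angles, $Q^2=kk'(\theta^2+\theta_0^2)=Q_0^2(1+\xi^2)$.

The asymmetry is $B_n=(\sigma_\uparrow-\sigma_\downarrow)/(\sigma_\uparrow+\sigma_\downarrow)$, for beam spin along $\pm\uy$. To order $\alpha$,
\begin{equation}
B_n=\frac{\mathrm{Im}\,\Tr\big[\sigma_y\,T_{1\gamma}^\dagger\,\mathrm{Abs}\,T_{2\gamma}\big]}
{\Tr\big[T_{1\gamma}^\dagger T_{1\gamma}\big]},
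\label{eq:Bn}
\end{equation}
where the traces run over the initial spins and a sum over all final states of mass $W$ is understood. With the convention $S=1-iT$, the amplitudes are
\begin{align}
T_{1\gamma}&=-\frac{e^2}{Q^2}\,j_\mu J^\mu,\\
\mathrm{Abs}\,T_{2\gamma}&=\sum_X\frac{l}{16\pi^2\sqrt s}\int d\Omega_l\;
T_{1\gamma}^{fX}\,T_{1\gamma}^{XN}.
\label{eq:abs}
\end{align}
Here $j$ and $J$ are the electron and hadron currents, and $l$ is the momentum of the electron that accompanies the on-shell state $X$.

Equation~(\ref{eq:Bn}) is the starting point of Ref.~\cite{CPPV}. Since we also apply it to continuum final states, we recall why their strong phases do not enter~\cite{DKR}. Let $\mathcal T=D-iA/2$, with $D$ and $A$ Hermitian, be the transition operator for the coupling of the electron to the photon field. All other interactions are included in the states. Let $\Pi$ project on all states with the detected electron momentum, so that $\sigma_\uparrow\propto\langle\uparrow|\mathcal T^\dagger\Pi\mathcal T|\uparrow\rangle$.

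Time reversal, combined with a rotation by $\pi$ about $\uy$, preserves $\Pi$, reverses the beam spin, and maps $\mathcal T$ to $\mathcal T^\dagger$. Hence
\begin{equation}
\sigma_\uparrow-\sigma_\downarrow\propto 2\,\mathrm{Im}\langle\uparrow|D\,\Pi A|\uparrow\rangle .
\end{equation}
At lowest order $D=T_{1\gamma}$, and unitarity gives Eq.~(\ref{eq:abs}) for $A$. The argument does not cover measurements with a detected pion~\cite{BC}.

\section{One-photon exchange amplitude}

Between two-component spinors, the spatial electron current is
\begin{equation}
\bm j=\sqrt{(E+m_e)(E'+m_e)}\,\big[\bm v+\bm v'+i\bm\sigma\times(\bm v'-\bm v)\big],
\end{equation}
with $\bm v=k\bm n/(E+m_e)\simeq(1-m_e/k)\bm n$. We expand to first order in $m_e$ and in the electron directions, and denote the difference of the directions by the transverse vector $\bth$. Then $\bm v'-\bm v=\bth-\theta_0\uz$. The part of $\bm v+\bm v'$ perpendicular to the momentum transfer $\bm q$ is $\rho\bth$, with $\rho=(1+z)/y$.

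By current conservation, the time and longitudinal components contribute $j^0J^0Q^2/\bm q^2$ to $j_\mu J^\mu$. This is of second order, because $|\bm q|\to k-k'\ne0$. We therefore have
\begin{align}
T_{1\gamma}&=\frac{e^2}{\sqrt{kk'}}\big[\rho\bm V+i\sigma_z\,\uz\times\bm V
-iU\,\bm\sigma\times\uz\big]\cdot\bm J_\perp,
\label{eq:born}\\
\bm V&=\frac{\bth}{\theta^2+\theta_0^2},\qquad U=\frac{\theta_0}{\theta^2+\theta_0^2},\nonumber
\end{align}
where $\bm J_\perp$ is the current for absorption of a real photon. The term with $U$ flips the electron helicity.

Rescattering will make $\bm V=V\ux$ and $U$ complex, so we evaluate the asymmetry for general values. For an unpolarized target, rotational invariance and parity give $\sum J_i^*J_j\propto\delta_{ij}$ for the transverse components. The bracket in Eq.~(\ref{eq:born}) has components $t_x=\rho V-iU\sigma_y$ and $t_y=iV\sigma_z+iU\sigma_x$, and
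\begin{align}
t_x^\dagger t_x+t_y^\dagger t_y={}&(\rho^2+1)|V|^2+2|U|^2\nonumber\\
&+2(\rho-1)\,\sigma_y\,\mathrm{Im}(V^*U).
\end{align}
The photoabsorption strength cancels in the ratio, which leaves
\begin{equation}
B_n=\frac{2zy\,\mathrm{Im}(V^*U)}{(1+z^2)|V|^2+y^2|U|^2}.
\label{eq:VU}
\end{equation}

\section{Absorptive part of the two-photon exchange amplitude at forward angles}

\subsection{Forward limit}

Suppose first that the spectrum below $\sqrt s$ consists of finitely many narrow states of distinct masses, with arbitrary spins and smooth FFs. Suppose also that $f$ can be photoproduced. The model of Ref.~\cite{CPPV} is one example. We show that, at fixed $s$ and $W$ and for small $\theta$ and $\theta_0$,
\begin{equation}
B_n=Z\alpha\,\frac{2zy\,(1+\xi^2)\ln(1+\xi^2)}{\xi\,\big[(1+z^2)\xi^2+y^2\big]}
+\mathcal O\big(\alpha\,\theta\theta_0\ln\theta_0\big),
\label{eq:main}
\end{equation}
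uniformly in $\xi$. For $\xi\gg1$ this reduces to Eq.~(\ref{eq:intro}).

Consider the point where all three electron momenta in Eq.~(\ref{eq:abs}) are parallel and $m_e=0$. At an inelastic vertex, $j^\mu$ is then proportional to the photon momentum, so that $j_\mu J^\mu$ vanishes. At an elastic vertex it does not vanish, and is fixed by the charge $Z$. The leading term thus comes from $X=N$ and $X=f$, with the elastic vertex taken at zeroth order and the other vertex given by Eq.~(\ref{eq:born}). The Appendix proves that everything else obeys the bound in Eq.~(\ref{eq:main}).

For elastic scattering by a small angle $\bm u$, the amplitude is $-4Ze^2\sqrt s/(l\,u^2)$. Multiplied by the phase space factor in Eq.~(\ref{eq:abs}), it becomes $-\eta/(\pi u^2)$, with $\eta=Z\alpha$. This is independent of the momentum $l$ and of the hadron mass. Furthermore, Eq.~(\ref{eq:born}) depends only on the difference of the electron directions. The two intermediate states therefore contribute equally, which explains the observation in Ref.~\cite{Dalton}. Their sum is
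\begin{equation}
-\frac i2\,\mathrm{Abs}\,T_{2\gamma}=i\eta\int\frac{d^2u}{\pi(u^2+\lambda^2)}\;T_{1\gamma}(\bth-\bm u),
\label{eq:conv}
\end{equation}
where $\lambda$ is an infrared regulator.

Let $I$ be the real number obtained by applying the integral in Eq.~(\ref{eq:conv}) to $1/(\theta^2+\theta_0^2)$. Applied to $U$, the integral gives $\theta_0I$. Applied to $\bm V$, it gives $\bth I$ minus
\begin{equation}
\int\frac{d^2u}{\pi}\,\frac{\bm u}{u^2}\,\frac1{(\bth-\bm u)^2+\theta_0^2}
=\frac{\bth}{\theta^2}\ln(1+\xi^2).
\end{equation}
This equality is Gauss's law in two dimensions: the left side is the field at $\bth$ of a radially symmetric charge density.

The terms with $I$ give $U$ and $V$ a common phase, which contains the whole dependence on $\lambda$ and drops out. The relative phase is
\begin{equation}
\arg U-\arg V=\eta\,(1+\xi^{-2})\ln(1+\xi^2).
\label{eq:phase}
\end{equation}
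Inserting it in Eq.~(\ref{eq:VU}), with $|V|=\xi|U|$, yields Eq.~(\ref{eq:main}).

\subsection{Continuum states}

The selection of the leading term does not rely on the states being narrow. At the collinear point, each vertex is a matrix element of $n_\mu J^\mu$, with $n^\mu=(1,\uz)$, between states whose momenta differ by a multiple of $n^\mu$. These are the matrix elements of the flux of $J^\mu$ through the null plane $n\cdot x=0$. That flux is the total charge, and it equals $Z$ times the unit operator on multiparticle states as well.

Equation~(\ref{eq:conv}) and the leading term of Eq.~(\ref{eq:main}) therefore also apply to $\pi N$ and other continuum states, at any $W$. This includes the width of the $\Delta$ and the nonresonant background. For the remainder we must now assume, as is usual for a low-energy theorem, that the small-angle expansion can be made under the integral over $M_X$. We do not prove this from QCD. With this assumption the remainder acquires at most one more logarithm, as explained in the Appendix.

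\subsection{Coulomb exchange to all orders}

Since $\eta\ln\xi^2$ is about $0.1$ for the proton, one may ask whether further Coulomb exchanges matter. We sum them for the nonradiative process on a heavy pointlike target. Here we use the eikonal approximation, to which the bound of the Appendix is not claimed to extend.

In the target frame, a photon of energy $\nu$ is emitted at a distance of order $\nu/Q^2$ upstream. This is much larger than the relevant impact parameters $b\sim1/Q$, and the deflection of the electron in that region is negligible. The Coulomb phases accumulated before and after the emission add up to the full eikonal phase, $-2\eta\ln b+\text{const}$.

The outgoing wave is thus a superposition of plane waves, weighted by the Fourier transform of $b^{-2i\eta}$. Each plane wave contributes a Born amplitude, so that
\begin{equation}
T\propto\int d^2u\,(u^2)^{-1+i\eta}\;T_{1\gamma}(\bth-\bm u),
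\end{equation}
with $\eta\to\eta-i0$. Combining the denominators with a Feynman parameter $t$ and integrating over $\bm u$ gives, up to a common factor,
\begin{align}
\{U,V\}\propto\int_0^1dt\;&t^{i\eta-1}(1-t)^{-i\eta}(1-\zeta t)^{i\eta-1}\nonumber\\
&\times\{\theta_0,\,(1-t)\,\theta\},
\end{align}
where $\zeta=\xi^2/(1+\xi^2)$. By Euler's integral, $U:V=F_0:\xi F_1$, with
\begin{align}
F_0&={}_2F_1(1-i\eta,i\eta;1;\zeta),\nonumber\\
F_1&=(1-i\eta)\,{}_2F_1(1-i\eta,i\eta;2;\zeta).
\end{align}
Functions of this type are familiar from Coulomb-distorted bremsstrahlung and Primakoff production~\cite{BM,FT}. Equation~(\ref{eq:VU}) becomes
\begin{equation}
B_n=\frac{2zy\,\xi\,\mathrm{Im}(F_1^*F_0)}{(1+z^2)\xi^2|F_1|^2+y^2|F_0|^2}.
\label{eq:allorders}
\end{equation}
To first order, $F_0=1+i\eta\ln(1+\xi^2)$ and $F_1=1-i\eta\,\xi^{-2}\ln(1+\xi^2)$. This reproduces Eq.~(\ref{eq:phase}), which we obtained from unitarity.

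For $\zeta\to1$, the standard limits of ${}_2F_1$ give $F_1\to|\Gamma(1+i\eta)|^{-2}$ and $F_0/F_1\to1+i\eta[\ln\xi^2-2f(\eta)]$. Here $f(\eta)=\mathrm{Re}\,\psi(1+i\eta)-\psi(1)$ is the Davies-Bethe-Maximon function~\cite{BM}. Thus, for $\xi\gg1$,
\begin{equation}
B_n=\frac{2\eta\,zy}{1+z^2}\,\frac{Q_0}{Q}\Big[\ln\frac{Q^2}{Q_0^2}-2f(\eta)\Big].
\end{equation}
All higher powers of $\eta\ln\xi^2$ cancel. For the proton, $2f\simeq1.3\times10^{-4}$, which is negligible.

\section{Intermediate state contributions at arbitrary angles}

\subsection{Coefficient of the electron mass logarithm}

We return to narrow states and let $m_e\to0$ at fixed $\theta$. The numerator of Eq.~(\ref{eq:Bn}) is odd in $m_e$. A logarithm can arise only where an inelastic vertex is collinear, that is, where the intermediate electron moves along $\bm n$ or $\bm n'$. The same reduction is known for elastic scattering~\cite{BK}. Near these two points the angular integral gives $\pi L_1$ and $\pi L_2$, up to constants, with
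\begin{gather}
L_i=\ln\frac{4\sin^2(\theta/2)}{\theta_{0i}^2},\nonumber\\
\theta_{01}=\frac{m_e}{l}-\frac{m_e}{k},\qquad
\theta_{02}=\frac{m_e}{k'}-\frac{m_e}{l}.
\end{gather}
A collinear elastic vertex gives no logarithm, because the imaginary part of the trace vanishes there (see the Appendix).

At the collinear point, only the $U$ term of Eq.~(\ref{eq:born}) survives, and it supplies the factor $m_e$. The other two vertices can be evaluated for massless electrons moving along $\bm n$ and $\bm n'$. For helicity $h/2$ and photon virtuality $\tilde Q^2$, their electron current is
\begin{equation}
j^\mu=\tilde Q\,(\epsilon^\mu+ih\,\hat y^\mu),\quad
\epsilon^\mu=\big(\cot\tfrac\theta2,\,1,\,0,\,\cot\tfrac\theta2\big).
\end{equation}
Their amplitude is therefore $e^2\cJ_h/\tilde Q$, where
\begin{equation}
\cJ_h=-(\epsilon+ih\,\hat y)_\mu J^\mu .
\end{equation}
The vertex inside the loop has $\tilde Q^2=Q^2l/k$ at the first point and $\tilde Q^2=Q^2l/k'$ at the second.

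The collinear vertex involves the same operator. The matrix element of $-i(\bm\sigma\times\uz)\cdot\bm J$ for $h\to-h$ is $h(J_x+ihJ_y)$, in axes aligned with the electron. By current conservation, this equals $h\cJ_h$ along $\bm n$ and $-h\cJ_{-h}$ along $\bm n'$. The helicity-flip part of Eq.~(\ref{eq:abs}) at the two points is then
\begin{equation}
\frac{h\,e^4}{16\pi\sqrt s\,Q}\;\cJ_{-h}^{fX}\cJ_h^{XN}\times\{\theta_{01}L_1,\;-\theta_{02}L_2\}.
\end{equation}
Using $\langle h|\sigma_y|-h\rangle=-ih$ in Eq.~(\ref{eq:Bn}), we obtain
\begin{align}
B_n={}&\frac{\alpha}{4\sqrt s}\sum_X\big[\theta_{02}L_2R_X(\bm n')-\theta_{01}L_1R_X(\bm n)\big]\nonumber\\
&+\mathcal O(\alpha m_e),
\label{eq:log}\\
R_X={}&\frac{\mathrm{Re}\sum_h\Tr\big[(\cJ^{fN}_{-h})^\dagger\cJ^{fX}_{-h}\cJ^{XN}_h\big]}
{\sum_h\Tr\big[(\cJ^{fN}_h)^\dagger\cJ^{fN}_h\big]}.
\end{align}
The argument of $R_X$ is the direction of the intermediate electron, and terms with $\theta_{0i}=0$ are omitted. No integration remains. The neglected $\mathcal O(\alpha m_e)$ term contains no $\ln m_e$.

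We now take $f=\Delta$ and $X=N,\Delta$. In both cases the triangle of vertices consists of the OPE photon, one real photon, and one elastic photon of virtuality
\begin{equation}
Q_e^2=Q^2/z\quad(X=N),\qquad Q_e^2=zQ^2\quad(X=\Delta).
\label{eq:Qe}
\end{equation}

We evaluate each vertex $a\to b$ with the $z$ axis along its photon momentum. All photon momenta are orthogonal to $\epsilon$, so all hadrons share the value $\epsilon\cdot p=M_N\cot(\theta_{\rm lab}/2)$. Resolving $\epsilon$ in the Breit frame gives
\begin{align}
\cJ_h&=-\sinh\chi\,J^0\pm\cosh\chi\,J_x+ihJ_y,\nonumber\\
\sinh\chi&=2\,\epsilon\cdot p\;\tilde Q/(\tilde Q_+\tilde Q_-),
\end{align}
with $\tilde Q_\pm^2=\tilde Q^2+(M_a\pm M_b)^2$. The lower sign applies only to the real photon along $\bm n'$. We write $c=\cosh\chi$ for the OPE vertex, and $c_e=\cosh\chi_e$ for the elastic one.

We keep the dominant magnetic dipole $N\to\Delta$ transition and, as in Ref.~\cite{CPPV}, neglect the $\Delta$ octupole FF. The currents of that reference then take the form
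\begin{align}
N\Delta:&\quad \bm J=ig(\tilde Q^2)\,\bm S^\dagger\times\uz,\qquad g\propto\tilde Q_-G_M^*,\nonumber\\
NN:&\quad J^0=2M_NG_E,\qquad \bm J=iQ_eG_M\,\bm\sigma\times\uz,\nonumber\\
\Delta\Delta:&\quad J^0=2M_\Delta\big[G_{E0}-\tfrac23\tau G_{E2}(\Sigma_z^2-\tfrac54)\big],\nonumber\\
&\quad \bm J=\tfrac23iQ_eG_{M1}\,\bm\Sigma\times\uz .
\end{align}
Here $\tau=Q_e^2/(4M_\Delta^2)$, $\bm\Sigma$ is the spin-3/2 operator, and $\bm S^\dagger$ is the transition spin operator. They satisfy
\begin{align}
S_iS_j^\dagger&=\tfrac23\delta_{ij}-\tfrac i3\varepsilon_{ijk}\sigma_k,\nonumber\\
S_i\Sigma_kS_j^\dagger&=-\tfrac{5i}6\varepsilon_{ijk}+\tfrac23\delta_{ij}\sigma_k\nonumber\\
&\quad-\tfrac16(\sigma_i\delta_{jk}+\sigma_j\delta_{ik}),\nonumber\\
S_i(\Sigma_z^2-\tfrac54)S_j^\dagger&=\tfrac13\delta_{ij}-\delta_{iz}\delta_{jz}\nonumber\\
&\quad-i\varepsilon_{ijz}\sigma_z+\tfrac i3\varepsilon_{ijk}\sigma_k .
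\label{eq:spin}
\end{align}

The frames of the three vertices differ by rotations about $\uy$. The rotation angles follow from the triangle formed by the three hadron four-velocities. With $\gamma_{ab}=(M_a^2+M_b^2+Q_{ab}^2)/(2M_aM_b)$, its interior angle at hadron $a$ is given by
\begin{equation}
\cos A_a=\frac{\gamma_{ab}\gamma_{ac}-\gamma_{bc}}{\sqrt{(\gamma_{ab}^2-1)(\gamma_{ac}^2-1)}}.
\end{equation}
Let $\phi$ be the angle between the OPE side and the real-photon side, and $\psi$ the angle between the OPE side and the elastic side. The Wigner angle is $\Omega=\pi-\sum_aA_a$. We abbreviate
\begin{gather}
C_\Omega=\cos\tfrac\Omega2,\quad S_\Omega=\sin\tfrac\Omega2,\quad
\ux_\beta=\ux\cos\beta-\uz\sin\beta,\nonumber\\
\mathcal N=\frac{3\,g(0)}{2(1+c^2)\,g(Q^2)},\quad
K=\frac{\alpha\,m_ey}{2(s-M_\Delta^2)}\ln\frac{Q^2}{Q_0^2}.
\end{gather}
Equation~(\ref{eq:log}) then gives $B_n^N=KR_N(\bm n')$ and $B_n^\Delta=-KR_\Delta(\bm n)$.

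\subsection{Nucleon intermediate state contribution}

Relative to the OPE photon, the real photon is rotated by $\phi$ and the elastic photon by $-\psi$. In the axes of the OPE vertex,
\begin{align}
R_N={}&\tfrac12\,\mathcal N\,\Tr\big[(\bm b^*\!\cdot\bm S)(\bm a\cdot\bm S^\dagger)\,e^{i\Omega\sigma_y/2}\nonumber\\
&\times(2M_NG_E\sinh\chi_e-iQ_eG_M\,\bm w\cdot\bm\sigma)\big],
\end{align}
with $\bm a=\uy-ih\ux_\phi$, $\bm b=c\uy+ih\ux$, and $\bm w=c_e\uy-ih\ux_{-\psi}$. The trace is independent of $h$. Using Eq.~(\ref{eq:spin}), we find
\begin{equation}
B_n^N=K\mathcal N\big[2M_N\sinh\chi_e\,G_E\,\mathcal E-Q_eG_M\,\mathcal M\big],
\label{eq:BN}
\end{equation}
where
\begin{align}
\mathcal E={}&\tfrac23C_\Omega(c-\cos\phi)-\tfrac13S_\Omega\sin\phi,\nonumber\\
\mathcal M={}&\tfrac13\big[c\sin(\phi+\psi+\tfrac\Omega2)-\sin(\psi+\tfrac\Omega2)\big]\nonumber\\
&-\tfrac13c_e\big[C_\Omega\sin\phi+2S_\Omega(c-\cos\phi)\big].
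\end{align}

\subsection{$\Delta(1232)$ intermediate state contribution}

Relative to the elastic photon, the OPE photon is rotated by $\psi$ and the real photon by $\beta=\phi+\psi+\Omega$. In the axes of the elastic vertex,
\begin{align}
R_\Delta={}&\tfrac12\,\mathcal N\,\Tr\big[(\bm b^*\!\cdot\bm S)
\big(\tfrac23iQ_eG_{M1}\bm w\cdot\bm\Sigma-J^0\sinh\chi_e\big)\nonumber\\
&\times(\bm a\cdot\bm S^\dagger)\,e^{-i\Omega\sigma_y/2}\big],
\end{align}
with $\bm a=\uy-ih\ux_\beta$, $\bm b=c\uy+ih\ux_\psi$, and $\bm w=c_e\uy+ih\ux$. This gives
\begin{align}
B_n^\Delta=K\mathcal N\big[&2M_\Delta\sinh\chi_e\,(G_{E0}\,\mathcal E_0-\tfrac23\tau G_{E2}\,\mathcal E_2)\nonumber\\
&-\tfrac23Q_eG_{M1}\,\mathcal M_1\big],
\label{eq:BD}
\end{align}
where, with $\phi'=\phi+\Omega$,
\begin{align}
\mathcal E_0={}&\tfrac23C_\Omega(c-\cos\phi')+\tfrac13S_\Omega\sin\phi',\nonumber\\
\mathcal E_2={}&C_\Omega\big[\tfrac13(c-\cos\phi')+\sin\beta\sin\psi\big]-\tfrac13S_\Omega\sin\phi',\nonumber\\
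\mathcal M_1={}&-\tfrac56C_\Omega\big[c\sin\beta-\sin\psi+c_e\sin\phi'\big]\nonumber\\
&+\tfrac16S_\Omega\big[2cc_e-4c_e\cos\phi'-c\cos\beta-\cos\psi\big].
\end{align}
All elastic FFs in Eqs.~(\ref{eq:BN}) and (\ref{eq:BD}) are evaluated at the respective $Q_e^2$ of Eq.~(\ref{eq:Qe}).

For $\theta\to0$ one has $c\to\rho$, $\phi,\Omega\to0$, and $2M_X\sinh\chi_e\to4\sqrt s/\theta$. Each of the two contributions then tends to one half of Eq.~(\ref{eq:intro}), as it must.

\section{Results and discussion}

Table~\ref{tab} lists values obtained by direct substitution in the closed formulas, with $M_N=0.9383$ GeV and $W=M_\Delta=1.232$ GeV. The forward formula needs no other hadronic input.

For Eqs.~(\ref{eq:BN}) and (\ref{eq:BD}) we use dipole proton FFs, $G_E=G_M/2.793=G_D=(1+Q^2/0.71)^{-2}$, with $Q^2$ in GeV$^2$. The remaining FFs are the MAID~\cite{MAID} and lattice~\cite{Lat} parameterizations adopted in Ref.~\cite{CPPV}:
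\begin{align}
G_M^*&\propto Q_+(1+0.01Q^2)\,e^{-0.23Q^2}G_D,\nonumber\\
G_{E0}&=(1+Q^2/1.160)^{-2},\nonumber\\
G_{M1}&=3.04\,e^{-Q^2/0.935},\quad G_{E2}=-2.06\,e^{-Q^2/0.54}.
\end{align}
As an example, the last row of the table has $c=1.214$, $\mathcal N=0.550$, and $K=34.6$ ppm. The angles $(\phi,\psi,\Omega)$ are $(127.6^\circ,17.8^\circ,2.7^\circ)$ for $X=N$ and $(14.1^\circ,18.7^\circ,0.9^\circ)$ for $X=\Delta$.

\begin{table}[t]
\caption{$B_n$ in ppm for $e^-p\to e^-\Delta^+$. The columns show the forward formula, the $N$ and $\Delta$ contributions to logarithmic accuracy, their sum, and the approximate values quoted in the text of Ref.~\cite{CPPV}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$E_e$ (GeV)&$\theta_{\rm lab}$&Eq.~(\ref{eq:main})&$B_n^N$&$B_n^\Delta$&Sum&Ref.~\cite{CPPV}\\ \hline
1.165&$8.3^\circ$&33.7&16.7&17.4&34.2&--\\
0.420&$30^\circ$&204&152&87&239&250\\
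0.420&$40^\circ$&167&142&63&205&200\\
0.570&$30^\circ$&95&52&44&96&95\\
0.570&$40^\circ$&77&43&33&76&75\\
0.570&$90^\circ$&48&20.6&10.7&31.3&28
\end{tabular}
\end{ruledtabular}
\end{table}

The sum $B_n^N+B_n^\Delta$ agrees with the numerical integration of Ref.~\cite{CPPV} to about 5\% at $30^\circ$ and $40^\circ$, and to about 12\% at $90^\circ$. Differences of this size are expected when constants are neglected against a logarithm between 9 and 14. The parameter-free forward formula is within 20\% of those results up to $40^\circ$. It fails at $90^\circ$.

In Qweak kinematics, Eq.~(\ref{eq:main}) gives 33.7 ppm, consistent with the preliminary result of $43\pm16$ ppm~\cite{Qweak}. Including the FFs through Eqs.~(\ref{eq:BN}) and (\ref{eq:BD}) changes this by less than 2\%. The agreement with the data thus tests Coulomb rescattering, and carries little information on the structure of the $\Delta$. We have not bounded the remainder numerically. It has the same parametric form as the elastic asymmetry, $\alpha m_eQ$ times logarithms, which suggests a size of a few ppm.

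The forward formula makes several further predictions.
\begin{itemize}
\item The leading term has no resonance structure in $W$, although the cross section does. At the Qweak energy and angle it equals 16, 26, 34, and 55 ppm for $W=1.15$, 1.20, 1.232, and 1.30 GeV. A precise comparison with data therefore requires an average over the acceptance in $W$, whose central value is quoted as 1.2 GeV~\cite{Qweak}.
\item The leading term changes sign for positrons and is absent for a free neutron.
\item The forward rise ends at $\theta\sim\theta_0$, where the suppression by the electron mass disappears. For $E_e=1.165$ GeV and $W=M_\Delta$, the maximum is $0.60\,\alpha\simeq0.43\%$, at $\theta_{\rm lab}\simeq45\ \mu$rad. Below this angle $B_n$ vanishes linearly.
\end{itemize}

Information on the $\Delta$ must come from larger angles. Because $B_n$ is an integral over photon virtualities, it has been regarded as unable to determine the FFs at any particular $Q^2$~\cite{Dalton}. Equation~(\ref{eq:BD}) shows that, for a narrow $\Delta$ and to logarithmic accuracy, it measures a known linear combination of them at the single point $zQ^2$.

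At $E_e=0.570$ GeV and $\theta_{\rm lab}=90^\circ$, this point is $0.066$ GeV$^2$. There $B_n$ changes by 1.7 ppm per unit of $G_{M1}(0)$. The range $1.5\le G_{M1}(0)\le4.5$ then corresponds to 5.2 ppm, in agreement with the variation of about 5 ppm found in Ref.~\cite{CPPV}.

\section{Conclusions}

We have shown that the forward beam normal spin asymmetry in $ep\to e\Delta$ is determined by the proton charge and the kinematics. Equation~(\ref{eq:main}) replaces a model calculation in this region by a closed formula, valid for any ratio of the scattering angle to $m_e/E_e$. We bounded its corrections for an arbitrary finite set of narrow states. The same leading term holds for continuum states under the regularity assumption of Section IV. In the eikonal approximation, Eq.~(\ref{eq:allorders}) extends it to all orders in $Z\alpha$.

At arbitrary angles, Eq.~(\ref{eq:log}) expresses the coefficient of $\ln m_e$ through tree-level vertices at fixed virtualities. Its $N$ and $\Delta$ terms reproduce the existing numerical results and display their dependence on the $\Delta$ FFs explicitly. An extraction of the $\Delta$ magnetic moment from large-angle data will also require the nonlogarithmic term and the effect of the $\Delta$ width at those angles, which we have not calculated.

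\appendix*
\section{Corrections to the forward limit}

We fix the beam along $\uz$ and its spin along $\uy$. The directions of the final and intermediate electrons are described by stereographic coordinates $\bth$ and $\bm u$, normalized to equal the angles at first order. We set $\delta=m_e/k$ and $r^2=\theta^2+u^2+\delta^2$. The symbol $C$ denotes constants independent of these variables.

The unpolarized sum $\sum|j_\mu J^\mu|^2$ is smooth and even in both $\bth$ and $\delta$. Its leading form in Section III therefore has relative corrections of order $\theta^2+\delta^2$. These change $B_n$ by $\mathcal O(\alpha\theta\delta\ln\delta)$. It also follows that $Q^2\Tr[T_{1\gamma}^\dagger T_{1\gamma}]$ is bounded above and away from zero.

Up to a bounded factor, the contribution of a state $X$ to $B_n$ is then
\begin{equation}
\alpha\int d^2u\;\frac{Y(\bth,\bm u,\delta)}{Q_1^2Q_2^2}.
\end{equation}
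Here $Q_1^2$ and $Q_2^2$ are the photon virtualities in the loop. The smooth function $Y$ is the imaginary part of the trace of $\sigma_y$ with the three vertices $j_\mu J^\mu$, multiplied by the Jacobian. It has four properties.
\begin{enumerate}
\item $Y$ is odd in $\delta$. The lepton trace contains $\gamma_5$, the spin vector, three vertex matrices, and three factors $\gamma\cdot p+m_e$, so only odd powers of $m_e$ survive.
\item $Y$ is odd under $(\bth,\bm u)\to(-\bth,-\bm u)$, since a rotation by $\pi$ about the beam reverses the spin.
\item Each inelastic vertex vanishes at $r=0$.
\item $Y$ vanishes when an elastic vertex has zero momentum transfer. That vertex is then a real multiple of the unit matrix, and $\Tr[\sigma_yT_{1\gamma}^\dagger T_{1\gamma}]$ is real.
\end{enumerate}

For $X=f$ we change the integration variable to $\bth-\bm u$, so that the elastic singularity always lies at $\bm u=0$. The virtualities are then equal to constants times $D_i\,[1+\mathcal O(r^2)]$, in one order or the other. Here $D_1=u^2+\kappa_1\delta^2$ and $D_2=(\bth-\bm u)^2+\kappa_2\delta^2$, with $\kappa_2>0$. The constant $\kappa_1$ is zero for $X=N,f$ and positive otherwise.

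Outside a fixed small disc in $\bm u$, the integral is smooth and odd in both $\bth$ and $\delta$, and hence is $\mathcal O(\theta\delta)$. We may therefore restrict it to that disc.

By properties 1 and 2, the Taylor series of $Y$ contains only terms of even total degree. For $X\ne N,f$ all three vertices are inelastic, so by property 3 the series starts at degree four. For $X=N,f$ there is also a term $Y_2$ of degree two, proportional to $\delta\,u_x$. The integral of $Y_2/(D_1D_2)$ over the plane is the term evaluated in Section IV. Its part outside the disc is again $\mathcal O(\theta\delta)$.

Let $\tilde Y$ be the part of $Y$ of degree four and higher. The properties above imply
\begin{align}
X\ne N,f:&\quad|\tilde Y|\le C\delta(\theta+u)r^2,\quad|\nabla_\theta\tilde Y|\le C\delta r^2,\nonumber\\
X=N,f:&\quad|\tilde Y|\le C\delta ur^2,\quad|\nabla_\theta\tilde Y|\le C\delta ur .
\end{align}
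Let $F$ be the exact integrand minus the leading one. It consists of the $\tilde Y$ term and of $Y_2/(D_1D_2)$ times the $\mathcal O(r^2)$ correction to the denominators. Both parts obey the estimates below.

For $u\le2\theta$, $r^2$ is comparable to $\theta^2+\delta^2$. Splitting the region according to whether $\bm u$ is closer to $0$ or to $\bth$ gives
\begin{align}
\int\frac{d^2u}{D_1D_2}&\le C\,\frac{\ln(2+\theta^2/\delta^2)}{\theta^2+\delta^2}\quad(\kappa_1>0),\nonumber\\
\int\frac{d^2u}{u\,D_2}&\le C\,\frac{\theta\,\ln(2+\theta^2/\delta^2)}{\theta^2+\delta^2}.
\end{align}
In both cases the integral of $F$ over this region is $\mathcal O(\theta\delta\ln\delta)$.

For $u\ge2\theta$, we subtract the value of $F$ at $\bth=0$, which is odd in $\bm u$ and integrates to zero. In this region $D_2$ and $r^2$ are both comparable to $u^2+\delta^2$, so that
\begin{equation}
|\nabla_\theta F|\le\frac{C\delta}{u\sqrt{u^2+\delta^2}} .
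\end{equation}
The integral is therefore at most $C\theta\delta\int du/\sqrt{u^2+\delta^2}$, which is $\mathcal O(\theta\delta\ln\delta)$. Summing over the finitely many $X$ completes the proof of Eq.~(\ref{eq:main}).

For a continuum, the sum over $X$ becomes an integral over $l$ that extends to the quasi-real Compton region $l\sim m_e$. Each of the two loop vertices scales as $l^{-1/2}$, so the phase space $l\,dl$ reduces to $dl$. The small parameter $\delta$ is replaced by $m_e/l$. Under the assumption of Section IV, the remainder is then of order $\alpha\theta\int(dl/k)(m_e/l)\ln(l/m_e)$, that is, $\mathcal O(\alpha\theta\delta\ln^2\delta)$.

\end{document}
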